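# Optimal one-body driving of quantum annealing: a sharp time threshold and all-order fidelity for the $p$-spin model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical optimization suggests that a uniform one-body field can drive the ferromagnetic $p$-spin model to its ground state in short times, despite its first-order transition. We prove this for any number $n$ of spins, to every order in $1/n$, and we determine the time it takes. For linear schedules, any annealing time and any $k$, a single polynomial driving field, independent of $n$, gives infidelity $O(n^{-k})$. When bounded schedules are optimized too and the field has amplitude at most $\eta$, there is an explicit threshold $T_\eta$, which scales as $\eta^{-(p-2)/(p-1)}$. Below $T_\eta$ every protocol has exponentially small fidelity. At $T_\eta+O(\log(2/\eta))$ a size-independent protocol has infidelity $O(n^{-k})$. The proofs turn each order of the $1/n$ expansion into a finite-dimensional control problem, which we solve exactly.

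## I. Introduction

The ferromagnetic $p$-spin model is a standard example of how a first-order transition defeats adiabatic quantum annealing. For $p\ge3$ its minimum gap is exponentially small in the number $n$ of spins [1]. It is therefore a common benchmark for schedule optimization and for counterdiabatic (CD) driving.

Hegde, Passarelli, Scocco and Lucignano [2] optimized polynomial schedules and a one-body optimal driving (OD) field with a genetic algorithm. For $p=3$ and $n=15$ they found median fidelities of about $0.895$ with schedules alone, $0.98$ with the field alone, and $0.997$ with both. The driven protocols still performed well at $n=45$. These data do not tell us whether the error can vanish at large $n$, how strong the field must be, or how short the anneal can be.

Related work leaves the same questions open. For $p=2$, mean-field CD driving numerically gives a fidelity that is almost independent of $n$ [3]. For $p=3$, high fidelities have been found numerically with three-body CD terms [4], and gains with two-parameter one-body driving [5]. Following the instantaneous ground state through an exponentially small gap meets general obstructions [6,7]. Without OD, Wauters, Mbeng and Santoro prepared the ground state exactly in a time of order $n^{p-1}$ [8]. The variance bound of García-Pintos, Sahasrabudhe and Arenz [9], applied to this model, shows that a time $\Omega(n^{p/2-1})$ is then necessary.

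In this paper we answer the three questions. With linear schedules, the one-body polynomial ansatz of Ref. [2], taken at a degree independent of $n$, reaches infidelity $O(n^{-k})$ for any prescribed $k$. With optimized schedules an arbitrarily weak field suffices, and we find the optimal time up to an additive logarithm. For $p=3$ and field amplitude $\eta$, the threshold is
$$T_\eta=\frac{\pi}{4\sqrt{\eta\,(\eta+2/\sqrt3)}} .$$
To our knowledge, neither the all-order guarantee nor the threshold was known. Our protocols do not follow the instantaneous ground state, so they do not conflict with Refs. [6,7].

Several ingredients are borrowed. Steering the classical spin with a local field underlies Ref. [3]. Higher-order expansions and exponential bounds for mean-field fluctuations are developed in Refs. [10,11]. Amplifying a small displacement by a mean-field nonlinearity [12], undoing squeezing by twisting [13], averaging out an interaction with bounded controls [14], and generating polynomial Hamiltonians by commutators [15] are known ideas. The new step is the exact cancellation of all fluctuation terms up to a given order, with size-independent controls and at logarithmic cost in time.

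Section II defines the problem and Sec. III develops the method. Section IV treats the three strategies of Ref. [2] in turn, and Sec. V concludes. Two technical estimates are proved in the appendices.

## II. Problem definition

Let $\boldsymbol\Sigma=\sum_{i=1}^n\boldsymbol\sigma_i$ and fix $p\ge3$. In units $\hbar=J=\Gamma=1$, the Hamiltonian is
$$H(t)=A(t)H_x+B(t)H_z-\mathbf h(t)\cdot\boldsymbol\Sigma,\qquad H_x=-\Sigma_x,\quad H_z=-n(\Sigma_z/n)^p. \tag{1}$$
The last term of $H(t)$ is the one-body OD operator of Ref. [2]. The system starts in $|+\rangle^{\otimes n}$. The fidelity $F$ is the probability of finding it in the ground space of $H_z$ at time $T$. This space is spanned by the all-up state and, for even $p$, the all-down state.

A *protocol* is a triple $(A,B,\mathbf h)$ of bounded measurable functions on $[0,T]$. It is *size independent* if the same functions are used for every $n$. The usual boundary conditions are
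$$A(0)=B(T)=1,\qquad A(T)=B(0)=0,\qquad \mathbf h(0)=\mathbf h(T)=0. \tag{2}$$

If the interaction may be switched off, a plain rotation with $|\mathbf h|=\eta$ gives $F=1$ in time $\pi/(4\eta)$. The problem is nontrivial in two situations. In the first, the schedules are prescribed, so the interaction entangles the spins while they turn. In the second, the field is weak, and the interaction must be used to beat the time $\pi/(4\eta)$.

We fix an integer $k\ge1$ and set $K=k-1$ and $\epsilon=n^{-1/2}$. Unless stated otherwise, $C$ and $c$ denote positive constants that depend only on $p$ and $k$ and may change from line to line.

## III. Methods: Control of the $1/n$ expansion

### A. Moving frame

The classical spin $\mathbf m(t)$, with $z=m_z$, solves
$$\dot{\mathbf m}=2\,\mathbf m\times\mathbf b,\qquad \mathbf b=A\mathbf e_x+\mathbf h+pBz^{p-1}\mathbf e_z,\qquad \mathbf m(0)=\mathbf e_x. \tag{3}$$
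Choose a bounded function $\omega(t)$, which is only a gauge, and put $\boldsymbol\beta=\mathbf b+\omega\mathbf m$. Let $R(t)\in SO(3)$ satisfy $R(0)\mathbf e_z=\mathbf e_x$ and $\frac{d}{dt}(R\mathbf v)=2(R\mathbf v)\times\boldsymbol\beta$ for all $\mathbf v$. Then $\mathbf m=R\mathbf e_z$. We write $\boldsymbol\nu=R^{-1}\mathbf e_z$, so that $\nu_z=z$.

Let $|\chi(t)\rangle$ be the state seen in this frame, whose motion is generated by $-\boldsymbol\beta\cdot\boldsymbol\Sigma$. It lies in the span of the Dicke states $|j\rangle$ with $j=0,\dots,n$ flipped spins, and $|\chi(0)\rangle=|0\rangle$. Define $N|j\rangle=j|j\rangle$, so that $\Sigma_z=n-2N$. Up to scalars, $|\chi\rangle$ evolves under
$$\tilde H=BV_{\boldsymbol\nu}-2\omega N,\qquad V_{\boldsymbol\nu}=-n(\boldsymbol\nu\cdot\boldsymbol\Sigma/n)^p+pz^{p-1}\boldsymbol\nu\cdot\boldsymbol\Sigma. \tag{4}$$
With $D=\epsilon(\boldsymbol\nu\cdot\boldsymbol\Sigma-nz)$, and dropping another scalar,
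$$V_{\boldsymbol\nu}=-\sum_{l=2}^p\binom pl z^{p-l}\epsilon^{l-2}D^l. \tag{5}$$

The Holstein–Primakoff representation [16] is $\epsilon(\Sigma_x+i\Sigma_y)=2\sqrt{1-\epsilon^2N}\,a$, with $N=a^\dagger a$. Put $Q=a+a^\dagger$ and $P=-i(a-a^\dagger)$, so that $[Q,P]=2i$. Then
$$D=Q_{\boldsymbol\nu}-2\epsilon zN+O(\epsilon^2),\qquad Q_{\boldsymbol\nu}=\nu_xQ+\nu_yP .$$
The coefficient of $\epsilon^j$ in $D$ is a polynomial in $Q,P$ of degree at most $j+1$ and parity $j+1$. Hence $V_{\boldsymbol\nu}\sim\sum_j\epsilon^jV^{(j)}$, where $V^{(j)}$ has degree at most $j+2$ and parity $j$. The first two terms are
$$V^{(0)}=-\binom p2z^{p-2}Q_{\boldsymbol\nu}^2,\qquad V^{(1)}=-\binom p3z^{p-3}Q_{\boldsymbol\nu}^3+p(p-1)z^{p-1}(Q_{\boldsymbol\nu}N+NQ_{\boldsymbol\nu}). \tag{6}$$

### B. Concentration of the fluctuations

**Lemma 1.** *There is a constant $C_1=C_1(p)$ with the following property. For any protocol and any $\rho\in[1/n,1]$, let*
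$$\lambda(t)=\exp\Big[-C_1\int_0^t|B|\,(|z|+\sqrt\rho)^{p-2}\,dt'\Big].$$
*Then $\langle\chi(t)|e^{\lambda(t)\min(N,\rho n)}|\chi(t)\rangle\le e$ for all $t$, and*
$$F\le4e\,\exp\Big[-\lambda(T)\,n\,\min\Big\{\rho,\frac{1-|z(T)|}4\Big\}\Big]. \tag{7}$$

The proof is in Appendix A.

### C. Reduction to finite dimensions

For $d\ge1$, let $\mathcal S_d$ be the real span of the Weyl-ordered monomials of degree $d$ in $Q,P$. It is also spanned by the powers $Q_\alpha^d$, where $Q_\alpha=Q\cos\alpha+P\sin\alpha$. The group $SL(2,\mathbb R)$ acts on $\mathcal S_d$ by linear substitution, and these representations are irreducible, nontrivial and inequivalent. Let $\mathcal W_j$ be the sum of the $\mathcal S_d$ with $1\le d\le j+2$ and $d\equiv j \pmod 2$. Modulo constants, we have $V^{(j)}\in\mathcal W_j$ and $-i[\mathcal W_i,\mathcal W_j]\subset\mathcal W_{i+j}$.

Treat $\epsilon$ as a formal variable with $\epsilon^{K+1}=0$. Let $\mathcal E$ be the finite-dimensional space of operators $\sum_{j=0}^K\epsilon^jO_j$, where $O_j$ is a polynomial of degree at most $j+1$. Each $Y=\sum_j\epsilon^jY_j$ with $Y_j\in\mathcal W_j$ acts on $\mathcal E$ by $L_YO=-i[Y,O]$. These maps form a Lie algebra. Let $\mathcal G$ be its connected matrix group.

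Every $g\in\mathcal G$ has the form $S\exp L_Y$, where $S\in SL(2,\mathbb R)$ is its *linear part* and $Y_0=0$. For $j\ge1$, let $\mathcal G_j$ be the subgroup with $S=1$ and $Y=O(\epsilon^j)$, and call $Y_j$ the *leading term*. Thus $\mathcal G_{K+1}=\{1\}$. The leading term can be read off from $gQ$ and $gP$, so $\|Y_j\|\le C\|g\|$. The Baker–Campbell–Hausdorff formula gives three rules:

- Leading terms add under multiplication in $\mathcal G_j$.
- Conjugation by an element with linear part $S$ sends the leading term $Y_j$ to $SY_j$.
- The group commutator of elements of $\mathcal G_i$ and $\mathcal G_j$ with leading terms $Y_i$ and $Y'_j$ lies in $\mathcal G_{i+j}$ and has leading term $-i[Y_i,Y'_j]$.

A protocol defines a path in $\mathcal G$ by
$$\dot g=L_{\tilde H(t)}\,g,\qquad g(0)=1. \tag{8}$$
Neither $R(t)$ nor $g(t)$ involves $n$.

**Lemma 2.** *Suppose that $R(T)=1$ and $g(T)=1$. Then, for every $\rho\in[1/n,1]$,*
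$$1-F\le Cn^{-k}\,[\lambda(T)\rho]^{-C}\Big(\int_0^T|B|\,\|g(t)\|\,dt\Big)^2 .$$

The proof is in Appendix B. It remains to satisfy these finitely many conditions exactly.

### D. Cancellation by annealing pulses

Suppose that $R=1$, so that the classical spin is at the north pole. We use two kinds of pulse sequence that return to $R=1$. Both have $\mathbf h=0$.

*Pole loop.* Apply $A=0$, $B=1$ for a time $t\le\pi/p$, in the gauge $\omega=-p$. The frame stays at rest and $\tilde H=2pN+O(\epsilon^2)$. Modulo $\epsilon^2$, the resulting element of $\mathcal G$ is a rotation of the $(Q,P)$ plane by the arbitrary angle $2pt$.

*Latitude loop.* Take $\omega=0$ and choose $z\in[1/2,1]$. With $A=1$, $B=0$, turn the spin about $x$ until its height is $z$. Apply $A=0$, $B=1$ for the time $t_z=\pi/(pz^{p-1})$, which turns the frame once around the $z$ axis. Then undo the first pulse with $A=-1$. During the middle pulse $\boldsymbol\nu$ is constant, with $\nu_x=0$ and $\nu_y^2=1-z^2$. The resulting element is $\exp(t_zL_{V_{\boldsymbol\nu}})$. By Eq. (6), its linear part is the shear
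$$P\mapsto P,\qquad Q\mapsto Q+2\pi(p-1)\frac{1-z^2}{z}\,P. \tag{9}$$

Reversing the order of the pulses and the signs of $A$, $B$ and $\omega$ gives the inverse element. We call these sequences and their inverses *elementary loops*. A *loop* is a concatenation of elementary loops, and its *cost* is their number. A loop of cost $r$ lasts at most $Cr$, and the path it traces in $\mathcal G$ has norm at most $e^{Cr}$.

**Lemma 3.** *For every $g\in\mathcal G$ there is a loop that produces $g^{-1}$ and has cost at most $C\log(2+\|g\|)$.*

*Proof.* We construct the orders one at a time.

*Order 0.* As $z$ varies, the largest singular value of the shear (9) takes every value in $[1,2]$. By the singular value decomposition, every $S$ with $\|S\|\le2$ is such a shear between two rotations. Splitting the diagonal factor into equal pieces, we obtain any $S\in SL(2,\mathbb R)$ as the linear part of a loop of cost at most $C\log(2+\|S\|)$.

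*Order 1.* Let $\ell$ be the latitude loop with $z=1/2$, and put $W=(Q^2P+PQ^2)/2\in\mathcal S_3$. Since $PN+NP=(W+P^3)/2-P$, Eq. (6) gives
$$V^{(1)}=\kappa\,(W/2-P)+\kappa'P^3,\qquad \kappa=p(p-1)z^{p-1}\nu_y\ne0 .$$
Modulo $\epsilon^2$ we have $\ell=S(t_z)\exp(\epsilon L_Y)$, where $S(t)=\exp(tL_{V^{(0)}})$ and $Y=\int_0^{t_z}S(t)^{-1}V^{(1)}dt$. The shears $S(t)$ fix $P$, and they change $W$ only by cubic monomials of lower degree in $Q$. So $Y$ has $\mathcal S_1$ component $-t_z\kappa P$, and its coefficient of $W$ is $t_z\kappa/2$.

Let $\Pi$ be the pole loop of angle $\pi$. Modulo $\epsilon^2$ it sends $(Q,P)$ to $(-Q,-P)$. Hence $\ell^{-1}\Pi\ell\Pi^{-1}$ lies in $\mathcal G_1$ and has leading term $v=-2Y$. This vector has nonzero components in both $\mathcal S_1$ and $\mathcal S_3$.

The vectors $S\xi v$, with $S\in SL(2,\mathbb R)$ and $\xi\in\mathfrak{sl}(2,\mathbb R)$, span an invariant subspace of $\mathcal W_1=\mathcal S_1\oplus\mathcal S_3$. It projects nontrivially on both summands, so it is all of $\mathcal W_1$. Choose a basis $S_i\xi_iv$, $i=1,\dots,6$. By the inverse function theorem, the sums
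$$\sum_{i=1}^6\big(S_ie^{s_i\xi_i}v-S_iv\big),\qquad |s_i|\le1,$$
cover a ball about $0$ in $\mathcal W_1$. By the rules of Sec. III C, each of these sums is the leading term of a loop of bounded cost.

Now expand an arbitrary $w\in\mathcal W_1$ in a fixed basis of powers $Q_\alpha^d$. Each term is the image of a vector in the ball under a squeeze $Q_\alpha\mapsto\Lambda Q_\alpha$, with $\Lambda\le C(1+\|w\|)$. Conjugating by the order-0 loops for these squeezes, we realize $w$ at cost at most $C\log(2+\|w\|)$.

*Order $j\ge2$.* We show by induction that the same cost bound holds for every $w\in\mathcal W_j$. By rotation and addition, it suffices to realize multiples of $Q^d\in\mathcal W_j$. We have
$$-i[W,Q^{d-1}]=-2(d-1)Q^d\quad(d\ge2),\qquad -i[P,Q^2]=-4Q .$$
In each identity the first entry lies in $\mathcal W_1$, and the second lies in $\mathcal W_{j-1}$ whenever the right side lies in $\mathcal W_j$. So we take the commutator of an order-1 loop, whose leading term is a suitable multiple of $W$ or $P$, with a fixed loop of order $j-1$.

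*Conclusion.* First cancel the linear part of $g$, and then cancel the leading terms of orders $1,\dots,K$ in turn. If the current element is $g'$, the next step costs at most $C\log(2+\|g'\|)$. It therefore increases $\log(2+\|g'\|)$ by at most a constant factor. After $K+1$ steps we reach the identity. ∎

## IV. Results

### A. Optimizing the schedules alone

**Theorem 1.** *Let $\mathbf h=0$ and $|B|\le1$. For every $A$, every $T$ and every $n$,*
$$F\le4e\,\exp\big[-c\,n\,(1+T)^{-2/(p-2)}\big],\qquad c=c(p)>0 .$$

*Proof.* Equation (3) gives $\mathbf m\equiv\mathbf e_x$, so $z\equiv0$. Take $\rho=(1+T)^{-2/(p-2)}$. If $\rho n<1$, the claim is trivial for $c\le1$. Otherwise $\lambda(T)\ge e^{-C_1}$, and Eq. (7) gives the result. ∎

This strengthens the bound $T=\Omega(n^{p/2-1})$ that follows from Ref. [9] to an exponential bound on the fidelity at shorter times. At fixed $T$ and bounded $B$, no schedule optimization can prevent the loss of fidelity with size seen in Ref. [2].

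### B. Optimizing the driving field alone

**Theorem 2.** *Let $T>0$. Let $A$ and $B$ be continuous and independent of $n$, with $B\ge0$ and $B\not\equiv0$; the linear schedules are an example. For every $k$ there is a polynomial field $\mathbf h(t)$, independent of $n$ and with $\mathbf h(0)=\mathbf h(T)=0$, such that*
$$1-F\le C'n^{-k}\qquad\text{for all }n .$$
*The constant $C'$ depends on $p,k,T,A,B$.*

*Proof.* By Lemma 2 with $\rho=1$, it suffices to achieve $R(T)=1$ and $g(T)=1$.

*Step 1: the interaction averages to zero.* Choose the gauge $\omega=-pBz^p$ and the clock $\tau(t)=\int_0^tB$, and put $\tau_0=\tau(T)>0$. Equation (8) becomes $dg/d\tau=X(\boldsymbol\nu)g$. By Eq. (4), $X(\boldsymbol\nu)$ is the truncated commutator action of
$$-n(\boldsymbol\nu\cdot\boldsymbol\Sigma/n)^p+p\nu_z^{p-1}(\nu_x\Sigma_x+\nu_y\Sigma_y).$$
Average this operator over the unit sphere. The second term vanishes. The first becomes rotation invariant, hence a scalar on the symmetric subspace. This holds for every $n$, so it holds for each coefficient of the expansion in $\epsilon$. Therefore $\int X(\boldsymbol\nu)\,d\boldsymbol\nu=0$.

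Let $\mathfrak s$ be the linear span of the $X(\boldsymbol\nu)$. A linear functional that is nonnegative on all $X(\boldsymbol\nu)$ vanishes on $\mathfrak s$, because its mean is zero. So $0$ is interior, within $\mathfrak s$, to their convex hull. Using barycentric coordinates in a small simplex, we find points $\boldsymbol\nu_1,\dots,\boldsymbol\nu_r$ and continuous weights $w_i(Z)\ge0$ such that
$$Z=\sum_iw_i(Z)X(\boldsymbol\nu_i),\qquad\sum_iw_i(Z)=1 \tag{10}$$
for all $Z$ in a ball about $0$ in $\mathfrak s$.

Let $\mathcal H$ be the connected Lie subgroup generated by $\mathfrak s$, with its own Lie group topology. For a fixed $R(0)$, the endpoint map
$$\mathbf h\mapsto(R(T),g(T))\in SO(3)\times\mathcal H$$
is continuous in the $L^1$ norm, by Grönwall's inequality.

*Step 2: a parametrization near the identity.* We use the standard argument of Krener and Chow [17]. Consider products $e^{s_lZ_l}\cdots e^{s_1Z_1}$ with the $Z_i$ taken from a basis of $\mathfrak s$. Suppose such a product is an immersion near some small $s$, and $l<\dim\mathcal H$. The right-invariant fields of $\mathfrak s$ cannot all be tangent to an open piece of its image, since their brackets span the Lie algebra of $\mathcal H$. So one more factor raises the rank at a nearby point.

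We thus reach full rank with $\dim\mathcal H$ factors and arbitrarily small times. Append the fixed inverse product. This gives a product $\Phi(s)$ of $2\dim\mathcal H$ factors that maps a small closed ball $\mathcal D$ of parameters homeomorphically onto a coordinate neighborhood of $1\in\mathcal H$.

Give each factor an equal share of the clock time $\tau_0$. Then $\Phi(s)$ is the endpoint of $dg/d\tau=Z(\tau)g$, with $Z(\tau)\in\mathfrak s$ piecewise constant. We take the times so small that Eq. (10) applies to $Z(\tau)$.

*Step 3: realization by a field.* Choose frames $R_i$ with $R_i^{-1}\mathbf e_z=\boldsymbol\nu_i$. Divide each interval of constant $Z$ into many equal parts. In each part, hold the frame at $R_i$ for the fraction $w_i(Z)$ of the time. By the product formula, the endpoint tends to $\Phi(s)$ in $\mathcal H$, uniformly on $\mathcal D$.

Next shorten the holding times by a factor $1-\delta$. Use the remaining clock time $\delta\tau_0$ to join $R(0)$ and the successive frames by fixed smooth paths. Let the last path end at a rotation $R_*$, and let it depend smoothly on $R_*$, which ranges over a small closed ball $\mathcal D'$ about $1\in SO(3)$. Since $X$ is bounded, these changes move $g(T)$ by $O(\delta)$.

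The frame is now a Lipschitz function of $t$, so it is generated by a bounded $\boldsymbol\beta(t)$. It is produced by the field
$$\mathbf h=\boldsymbol\beta-A\mathbf e_x-pBz^{p-1}\mathbf e_z+pBz^p\mathbf m .$$
These fields depend continuously in $L^1$ on $(R_*,s)\in\mathcal D'\times\mathcal D$. Their endpoints are uniformly as close as we wish to $(R_*,\Phi(s))$.

*Step 4: polynomial fields and exactness.* The fields just constructed form a compact subset of $L^1$, and polynomials vanishing at $0$ and $T$ are dense in $L^1$. A finite net and a partition of unity give a continuous family of such polynomials that approximates our family uniformly. Its endpoint map is still uniformly close to the homeomorphism $(R_*,s)\mapsto(R_*,\Phi(s))$, whose image contains $(1,1)$ in its interior. By Brouwer's fixed-point theorem, some member of the polynomial family has endpoint exactly $(1,1)$. ∎

These fields are the polynomial OD ansatz of Ref. [2]. In the language of that paper, one chromosome of fixed length works for all $n$, and its infidelity is $O(n^{-k})$.

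### C. Optimizing the schedules and the driving field together

For $0<\eta\le1$, define
$$c_p=\frac{(p-1)^{(p-1)/2}}{p^{(p-2)/2}},\qquad v(\theta)=2\eta+2c_p\sin^{p-1}\theta,\qquad T_\eta=\int_0^{\pi/2}\frac{d\theta}{v(\theta)}. \tag{11}$$
For $p=3$ this is the expression in the Introduction. In general, rescaling $\theta$ and using dominated convergence gives
$$T_\eta=\frac{\pi\,[1+o(1)]}{2(p-1)\sin\frac{\pi}{p-1}}\;c_p^{-1/(p-1)}\,\eta^{-(p-2)/(p-1)}\qquad(\eta\to0).$$

**Theorem 3.** *There is a constant $C=C(p,k)$ such that the following statements hold for all $0<\eta\le1$.*

*(a) Let $T<T_\eta$ and $\delta=\min\{1,T_\eta-T\}$. Every protocol with $|B|\le1$ and $|\mathbf h|\le\eta$, even one that depends on $n$, satisfies*
$$F\le4e\,\exp\big[-(\eta/2)^C\delta^2\,n\big].$$

*(b) Let $T\ge T_\eta+C\log(2/\eta)$. There is a smooth size-independent protocol with $|A|,|B|\le1$ and $|\mathbf h|\le\eta$, obeying Eq. (2), such that for all $n$*
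$$1-F\le(2/\eta)^C\,n^{-k}.$$
*For odd $p$ it can be chosen with $A,B\ge0$.*

*Proof.* Put $\rho=\eta^{2/(p-1)}$. If $\rho n<1$, then $n<1/\eta$ and both bounds are trivial for large $C$. So assume $\rho n\ge1$. Since $v(\theta)\ge c(\theta+\sqrt\rho)^{p-1}$ on $[0,\pi/2]$, we have
$$\int_0^{\pi/2}\frac{(\sin\theta+\sqrt\rho)^{p-2}}{v(\theta)}\,d\theta\le C\log(2/\eta). \tag{12}$$

Write $\mathbf m=(\cos\theta,-\sin\theta\sin\varphi,\sin\theta\cos\varphi)$, and let $\mathbf u=(0,\cos\varphi,\sin\varphi)$. Equation (3) gives
$$\dot\theta=2\,\mathbf h\cdot\mathbf u+2pB\sin^{p-1}\theta\,\cos^{p-1}\varphi\,\sin\varphi. \tag{13}$$
If $\mathbf h$ is parallel to $\mathbf u$, it also gives
$$\dot\varphi=-2A+2pB\cos\theta\,\sin^{p-2}\theta\,\cos^p\varphi. \tag{14}$$
The maximum of $p|\cos^{p-1}\varphi\sin\varphi|$ is $c_p$, attained at $\varphi_*=\arcsin p^{-1/2}$.

*(a)* The angle $\theta(t)$ is Lipschitz, and Eq. (13) gives $\dot\theta\le v(\theta)$ almost everywhere, whatever $A$ is. Let $\Theta$ solve $\dot\Theta=v(\Theta)$ with $\Theta(0)=0$, so that $\Theta(T_\eta)=\pi/2$. Then $\theta\le\Theta$ and $|z|\le\sin\Theta$ on $[0,T]$. Equation (12) therefore gives $\lambda(T)\ge(\eta/2)^C$.

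On $[\pi/4,\pi/2]$ we have $v\ge c$. Hence $\pi/2-\Theta(T)\ge c\delta$, and so $1-|z(T)|\ge c\delta^2$. Inserting these bounds and $\rho\ge\eta$ in Eq. (7) proves (a).

*(b)* The protocol has three stages.

*Escape.* Define $\mathbf u_*=(0,\cos\varphi_*,\sin\varphi_*)$ and $A_*(\theta)=p\cos^p\varphi_*\cos\theta\,\sin^{p-2}\theta$. Apply
$$(A,B,\mathbf h)=\frac{\big(A_*(\theta),\,1,\,\eta\,\mathbf u_*\big)}{1+A_*(\theta)},\qquad\text{where}\quad\dot\theta=\frac{v(\theta)}{1+A_*(\theta)},\quad\theta(0)=0. \tag{15}$$
These controls obey the amplitude bounds. By Eqs. (13) and (14), the classical spin moves along the meridian $\varphi=\varphi_*$, with polar angle $\theta(t)$. By Eq. (12), it reaches $\theta=\pi/2$ after a time
$$\int_0^{\pi/2}\frac{1+A_*(\theta)}{v(\theta)}\,d\theta\le T_\eta+C\log(2/\eta).$$

*Alignment.* Apply $A=1$, $B=0$, $\mathbf h=0$ for the time $\varphi_*/2$. This brings $\mathbf m$ to $\mathbf e_z$. In these two stages we take $\omega=0$, and we choose $R(0)$ so that they end at $R=1$.

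We now bound $g$ during these stages. In the escape $B\,dt=d\theta/v(\theta)$ and $|z|\le\sin\theta$. By Eqs. (6) and (12), the propagator of the $\epsilon^0$ part of Eq. (8) between any two times has norm at most $(2/\eta)^C$. The other parts of the generator are bounded and raise the power of $\epsilon$. Their Dyson series therefore stops at order $K$. Since the elapsed time is at most $C/\eta$, we obtain $\|g(t)\|\le(2/\eta)^C$.

*Cancellation.* By Lemma 3, a loop of cost at most $C\log(2/\eta)$ now gives $R=1$ and $g=1$.

Throughout the three stages $\|g(t)\|\le(2/\eta)^C$. Equation (12) and the length of the loop also give $\lambda\ge(\eta/2)^C$. Lemma 2 then yields the fidelity bound.

It remains to adjust the form of the protocol without changing $F$. A pulse $A=-1$ of length $t<\pi$ equals, up to a phase, a pulse $A=1$ of length $\pi-t$. For odd $p$, a pulse $B=-1$ equals a pulse $B=1$ between two $\pi$ rotations about $x$. Each piece of the protocol can be switched on and off smoothly by reparametrizing time, at the price of one extra time unit. There are $O(\log(2/\eta))$ pieces, so the time bound is preserved.

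Finally, prepend a ramp of $A$ from $1$ to $0$ with $B=0$ and $\mathbf h=0$. Append a ramp of $B$ from $0$ to $1$ with $A=0$ and $\mathbf h=0$, as long as is needed to fill $[0,T]$. Neither ramp changes $F$, and Eq. (2) now holds. ∎

For fixed $\eta$ and large $n$, the optimal annealing time is thus $T_\eta+O(\log(2/\eta))$. This holds whether one asks for fidelity $e^{-o(n)}$ or for infidelity $O(n^{-k})$. The constants depend only polynomially on $1/\eta$, so the transition from vanishing to unit fidelity persists for $\eta=n^{-\alpha}$ with small $\alpha>0$.

For $p=3$, the interaction gives a quadratic speedup over the plain rotation. The field in Eq. (15) points mostly along $y$, which agrees with the dominance of the $S_y$ term reported in Ref. [2].

## V. Conclusions

We have replaced the finite-size evidence of Ref. [2] by theorems valid for every $n$ and every $p\ge3$. Bounded schedules alone give an exponentially small fidelity at fixed annealing time. One size-independent polynomial field gives infidelity $O(n^{-k})$, for any chosen $k$, even with linear schedules. When both are optimized, the field can be arbitrarily weak, and the optimal time is $T_\eta$ up to an additive logarithm.

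The results have limits. Theorem 2 is an existence statement and does not bound the degree or the amplitude of the field. The constants depend on $k$, and we have not estimated them at the sizes simulated in Ref. [2]. The protocols use the collective symmetry and the known ordering direction of the model, so they make no claim about the random Ising instances also studied there. It remains open whether the logarithm in Theorem 3 is necessary, and whether one size-independent protocol can reach an exponentially small infidelity with the interaction always on.

## Appendix A: Proof of Lemma 1

In the Dicke basis $D$ is tridiagonal, with $|D_{j,j+1}|\le\sqrt{j+1}$ and $|D_{jj}|\le2\epsilon j\le2\sqrt j$. By Eq. (5), $V=V_{\boldsymbol\nu}$ vanishes unless $|j-j'|\le p$, and
$$|V_{jj'}|\le C\,(j+1)\Big(|z|+\sqrt{(j+1)/n}\Big)^{p-2}.$$

Put $u_j=\min(j,\rho n)$, $w_j=e^{\lambda u_j}$ and $\gamma=(|z|+\sqrt\rho)^{p-2}$. The term $-2\omega N$ commutes with the weights, so
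$$\frac d{dt}\sum_jw_j|\chi_j|^2=\dot\lambda\sum_ju_jw_j|\chi_j|^2+iB\sum_{j,j'}V_{jj'}(w_{j'}-w_j)\,\bar\chi_j\chi_{j'} .$$
Only pairs with $|j-j'|\le p$ and $\min(j,j')<\rho n$ contribute to the last sum. For these pairs, since $\rho n\ge1$ and $\lambda\le1$,
$$|V_{jj'}|\le C\gamma\sqrt{(u_j+1)(u_{j'}+1)},\qquad|w_j-w_{j'}|\le C\lambda\sqrt{w_jw_{j'}} .$$
By the Cauchy–Schwarz inequality, the last term is at most $C_1\lambda|B|\gamma\sum_j(u_j+1)w_j|\chi_j|^2$. This defines $C_1$.

Since $\dot\lambda=-C_1|B|\gamma\lambda$, the terms containing $u_j$ cancel. We are left with $\frac d{dt}\langle w\rangle\le-\dot\lambda\langle w\rangle$. As $\langle w\rangle=1$ initially, $\langle w\rangle\le e^{1-\lambda}\le e$.

In the final frame, each fully polarized state $|f\rangle$ along $\pm z$ is a product state. In it, $N$ is binomial with parameter $q\ge(1-|z(T)|)/2$. Using $1-e^{-\lambda}\ge\lambda/2$, we get
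$$|\langle f|\chi\rangle|^2\le\langle\chi|w|\chi\rangle\langle f|w^{-1}|f\rangle\le e\big(e^{-\lambda qn/2}+e^{-\lambda\rho n}\big).$$
Summing over at most two ground states gives Eq. (7). ∎

## Appendix B: Proof of Lemma 2

Extend $\tilde H$ to the full oscillator space by replacing $1-\epsilon^2N$ with its positive part in the Holstein–Primakoff formula. The extension is unchanged on the levels $j\le n$ and is diagonal above them. It therefore generates a unitary evolution that preserves finitely supported vectors.

For all $x\ge0$, the function $\sqrt{(1-x)_+}$ differs from its Taylor polynomial of degree $r$ by at most $C_rx^{r+1}$. It follows that
$$V_{\boldsymbol\nu}-\sum_{j\le K}\epsilon^jV^{(j)}$$
is a matrix of bounded bandwidth whose entries in row $l$ are at most $C\epsilon^{K+1}(1+l)^C$. This is uniform in $n$ and $\boldsymbol\nu$.

Let $O(t)=g(t)a\in\mathcal E$, evaluated at $\epsilon=n^{-1/2}$, and put $\Delta=\dot O+i[\tilde H,O]$. By Eq. (8), all terms of $\Delta$ through order $\epsilon^K$ cancel. The term $-2\omega N$ leaves no remainder, because it does not raise the power of $\epsilon$. So $\Delta$ has bounded bandwidth, and for some $M=M(p,k)$,
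$$\|\Delta\chi\|\le C\epsilon^{k}\,|B|\,\|g(t)\|\;\|(1+N)^M\chi\| .$$
On the physical subspace $N\le\min(N,\rho n)/\rho$. Since $\lambda$ is nonincreasing, Lemma 1 gives $\|(1+N)^M\chi(t)\|\le C[\lambda(T)\rho]^{-M}$.

The vector $\zeta=O\chi$ satisfies $\dot\zeta=-i\tilde H\zeta+\Delta\chi$ and $\zeta(0)=a|0\rangle=0$. Hence $\|\zeta(T)\|\le\int_0^T\|\Delta\chi\|\,dt$. Because $g(T)=1$, we have $\zeta(T)=a\chi(T)$. Because $R(T)=1$, the state $|0\rangle$ of the final frame is the all-up ground state. Therefore
$$1-F\le\langle\chi(T)|N|\chi(T)\rangle=\|\zeta(T)\|^2,$$
which gives the stated bound. ∎
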